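\documentclass[11pt,letterpaper]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\xhdr}[1]{\medskip\noindent{\bf #1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\COV}{\mathtt{COV}}
\newcommand{\MaxMinCOV}{\mathtt{MaxMinCOV}}

\title{\bf Exact Regret Rates for Bandits in Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Lipschitz MAB problem, the strategies of a multi-armed bandit are the points of a metric space and the expected payoff is a Lipschitz function. Kleinberg, Slivkins and Upfal showed that the best regret exponent on a compact space is governed by its max-min-covering dimension. Their algorithms approach this exponent without reaching it, and their upper and lower bounds differ by a factor $t^{\eps}$.

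We close this gap. For every metric space and every function $f$, we give a necessary and sufficient condition for some algorithm to have regret $O(f(t))$ on each instance. For an uncountable compact space, the condition is that the space be a countable union of sets on each of which a uniform mesh achieves this rate. Along the way we remove the logarithmic factor from the regret bound in terms of the zooming dimension, using an algorithm that has no parameters. We also construct, for every compact space, one algorithm that attains the optimal exponent exactly.
\end{abstract}

\section{Introduction}

A bandit algorithm repeatedly picks a strategy and observes a random payoff from that strategy alone. Its \emph{regret} $R(t)$ is the expected amount by which its first $t$ payoffs fall short of those of the best strategy. When the strategy set is infinite, learning is possible only if observations of one strategy say something about others. The \emph{Lipschitz MAB problem}~\cite{KSU08} expresses this through a known metric $L$ on the strategy set $X$: the unknown expected payoff $\mu$ is $1$-Lipschitz on $(L,X)$.

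The basic question is how small the regret can be on a given space. Following~\cite{KS10,KSU19}, call $X$ \emph{$f$-tractable} if some algorithm has regret $R(t)=O_\I(f(t))$ on every instance $\I$, where the constant may depend on $\I$. In this paper we determine all pairs $(X,f)$ for which this holds.

\xhdr{Prior work.}
The problem was first studied on an interval~\cite{Agrawal,Kleinberg04,AOS}. For general spaces, Kleinberg, Slivkins and Upfal introduced the max-min-covering dimension and proved the following.

\begin{theorem}[\cite{KSU08}]\label{thm:old}
Let $X$ be compact and $d=\MaxMinCOV(X)$. Then $X$ is $t^\gamma$-tractable for every $\gamma>\frac{d+1}{d+2}$. If $d>0$, it is not $t^\gamma$-tractable for any $\gamma<\frac{d+1}{d+2}$.
\end{theorem}

Kleinberg and Slivkins~\cite{KS10} treated the two ends of the range. If the completion of $X$ is compact and countable, then $X$ is $f$-tractable for every $f\in\omega(\log t)$. Otherwise it is not $f$-tractable for any $f\in o(\sqrt t)$. Regret $O(\log t)$ requires a finite space, and regret $o(t)$ requires a compact completion. The resulting classification~\cite[Table~1]{KSU19} is, to our knowledge, the best available. It does not decide the critical exponent $\frac{d+1}{d+2}$, or any rate within a factor $t^{o(1)}$ of it. It also leaves open whether an uncountable space can have regret $O(\sqrt t)$.

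The second main result of~\cite{KSU08} is the zooming algorithm. On an instance of $C$-zooming dimension $d$, its regret is $O(C\log t)^{1/(d+2)}\,t^{(d+1)/(d+2)}$. A logarithmic factor is present in all later bounds of this type that we know of, including those for HOO~\cite{HOO} and the recent ones in~\cite{PP26,Feng26}. For $K$ unrelated strategies the logarithm was removed by the MOSS algorithm~\cite{MOSS}, and MOSS on a uniform mesh removes it from the worst-case bound on a cube~\cite{BSY}. Three questions remain.
\begin{itemize}
\item[(i)] Exactly which rates can be achieved on a given metric space?
\item[(ii)] Is the logarithm needed in order to adapt to benign instances?
\item[(iii)] Can one algorithm be optimal, rather than a family of better and better algorithms?
\end{itemize}

\xhdr{Our results and techniques.}
Let $N(Z,r)$ be the least number of sets of diameter at most $r$ that cover $Z$. Define the \emph{mesh bound} of $Z$ as
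\[
M_Z(t)=\inf_{r>0}\Big\{rt+\sqrt{t\,N(Z,r)}\Big\}.
\]
Up to a constant, this is the guarantee of MOSS on the best uniform mesh in $Z$. Our main result answers (i), with no assumption on the space or on the rate.

\begin{theorem}\label{thm:main}
Let $X$ be a metric space with at least two points and with completion $\bar X$. Let $f:\mathbb N\to(0,\infty)$ be any function.
\begin{itemize}
\item[(a)] If $\bar X$ is finite, $X$ is $f$-tractable if and only if $\liminf f(t)/\log t>0$.
\item[(b)] If $\bar X$ is compact and countably infinite, $X$ is $f$-tractable if and only if $f(t)/\log t\to\infty$.
\item[(c)] If $\bar X$ is compact and uncountable, $X$ is $f$-tractable if and only if $\bar X$ is a union of countably many sets $Z$ with $M_Z(t)=O_Z(f(t))$.
\item[(d)] If $\bar X$ is not compact, $X$ is $f$-tractable if and only if $\liminf f(t)/t>0$.
\end{itemize}
\end{theorem}

The substance is in (c). The other parts are known results~\cite{LR,UCB1,KS10}, whose lower bounds we extend to functions $f$ that may oscillate. For powers of $t$ the criterion takes a simple form.

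\begin{corollary}\label{cor:critical}
Let $0\le d<\infty$. A metric space is $t^{(d+1)/(d+2)}$-tractable if and only if its completion is compact and is a countable union of sets $Z$ with $N(Z,r)=O_Z(r^{-d})$ as $r\to0$. In particular, it is $\sqrt t$-tractable if and only if its completion is compact and countable.
\end{corollary}

Both outcomes occur at the critical exponent. In fact every suitably monotone rate between $\sqrt t$ and $t$ is the optimal rate of some space (Section~\ref{sec:examples}). The answer to (ii) is negative.

\begin{theorem}\label{thm:intro-zoom}
For every metric space there is an algorithm such that, for all $C>0$ and all $t$,
\[
R(t)\le O\big(C^{1/(d+2)}\;t^{(d+1)/(d+2)}\big),
\]
where $d$ is the $C$-zooming dimension of the instance. The constant is absolute.
\end{theorem}

Here the zooming dimension is exactly that of~\cite{KSU08}, and no doubling assumption is made. On a compact space, the algorithm behind Theorem~\ref{thm:main}(c) satisfies this bound as well, up to an additive constant that depends on the instance. One consequence needs the absence of the logarithm: on $[0,1]^d$, \emph{every} fixed instance has regret $o(t^{(d+1)/(d+2)})$.

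The strongest form of (iii) asks for one algorithm that achieves every achievable rate. This is impossible in general (Section~\ref{sec:examples}). For exponents, however, it is always possible.

\begin{theorem}\label{thm:exponent}
For every compact $X$ there is one algorithm with $R(t)\le t^{1-1/(d+2)+o(1)}$ on each instance, where $d$ is the smaller of $\MaxMinCOV(X)$ and the $C$-zooming dimension of the instance, for any $C$.
\end{theorem}

In the terminology of~\cite{KSU08}, the regret dimension of this algorithm equals $\MaxMinCOV(X)$.

Our zooming algorithm pools samples over cells, as HOO does~\cite{HOO}. The confidence required of a cell decreases with the number of cells already in use at its scale, in the spirit of~\cite{MOSS,Lattimore18}. The total probability of error in a phase is then a small constant, and we limit the cost of an error by falling back on the previous phase. The reuse of earlier plays, combined with a passage from larger to smaller strategy sets, is an idea of Hadiji~\cite{Hadiji}; it also underlies Theorem~\ref{thm:exponent}.

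For Theorem~\ref{thm:main}(c), the algorithm learns in the limit which set of the cover is the first to contain an optimal strategy. This replaces the guessing of ordinals in~\cite{KSU08}. The lower bound applies the Baire category theorem to the space of payoff functions, with the needle-in-haystack argument of~\cite{EXP3} as the density step. The form of the criterion parallels the characterization of nonuniform learnability by countable unions~\cite{BI}.

\xhdr{Discussion.}
An algorithm here is an abstract decision rule, as in the basic interpretation in~\cite{KSU08}. It may depend on the metric space and on a cover of it, and we make no claims about running time. Potfer and Perchet~\cite{PP26} improve the zooming exponent when the set of optimal strategies is large. That improvement is of a different kind, and our bounds do not include it.

\subsection{Preliminaries}

Metric spaces have diameter at most $1$, and $B(x,r)$ is an open ball. Constants in $O(\cdot)$ are absolute unless a subscript or the context indicates otherwise.

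\begin{definition}
An \emph{instance} on $(L,X)$ gives each strategy $x$ a payoff distribution on $[0,1]$ whose mean $\mu(x)$ is $1$-Lipschitz in $x$. In round $t$ the algorithm plays $x_t$ and observes an independent sample from its distribution. Let $\mu^*=\sup_X\mu$. The \emph{gap} of $x$ is $\Delta(x)=\mu^*-\mu(x)$, and $R(t)=\E\sum_{\tau\le t}\Delta(x_\tau)$.

Let $X_s=\{x: s/2<\Delta(x)\le s\}$. The \emph{$C$-zooming dimension} is the least $d\ge0$ such that $N(X_s,s/8)\le Cs^{-d}$ for all $s\in(0,1]$.
\end{definition}

\begin{definition}
Let $\COV(Z)=\inf\{d\ge 0: N(Z,r)=O_Z(r^{-d})\text{ as }r\to0\}$. Let $\MaxMinCOV(X)=\sup_Y\inf_U\COV(U)$, where $Y$ ranges over nonempty subsets of $X$, and $U$ over nonempty relatively open subsets of $Y$.
\end{definition}

For an instance and a nonempty $Z\subseteq X$, we will use an analogue of the mesh bound:
\[
K_Z(r)=\max\Big\{1,\ \sup_{s\ge r}N(X_s\cap Z,\,s/8)\Big\},\qquad
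Q_Z(t)=\inf_{r>0}\Big\{rt+\sqrt{t\,K_Z(r)}\Big\}.
\]
Since $K_Z(r)\le\min\{K_X(r),N(Z,r/8)\}$, we have
\begin{equation}\label{eq:Q}
\sqrt t\le Q_Z(t)\le\min\{Q_X(t),\,8M_Z(t)\}.
\end{equation}
Also, $Q_Z$ is increasing and $\sqrt2\,Q_Z(t)\le Q_Z(2t)\le2Q_Z(t)$. Hence $\sum_{i\le n}Q_Z(2^i)=O(Q_Z(2^n))$.

The mesh bound is monotone in $Z$ and does not change when $Z$ is replaced by its closure. It is $o(t)$ if $Z$ is totally bounded, and it is $\omega(\sqrt t)$ if $Z$ is infinite. Moreover,
\begin{equation}\label{eq:power}
M_Z(t)=O_Z\big(t^{(d+1)/(d+2)}\big)\iff N(Z,r)=O_Z(r^{-d})\text{ as }r\to0.
\end{equation}
For one direction take $r=t^{-1/(d+2)}$. For the other, $M_Z(t)<Ct^{(d+1)/(d+2)}$ implies $N(Z,Ct^{-1/(d+2)})\le C^2t^{d/(d+2)}$.

Our lower bounds use standard inequalities~\cite[Chapters 14--15]{LS}. Suppose two instances $\mu,\mu'$ with Bernoulli payoffs agree outside a set $B$, and that $|\mu-\mu'|\le\delta$ and $\mu'(1-\mu')\ge\sigma$ on $B$. Let $P,P'$ be the laws of the first $t$ rounds of an algorithm, and let $n_B$ count the plays in $B$. Then for every event $F$,
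\begin{equation}\label{eq:KL}
\KL(P\|P')\le\frac{\delta^2}{\sigma}\,\E_P[n_B],\qquad
|P(F)-P'(F)|\le\sqrt{\KL/2},\qquad
P(F)+P'(F^c)\ge\tfrac12e^{-\KL}.
\end{equation}

\xhdr{Outline of the paper.}
Section~\ref{sec:zoom} proves Theorem~\ref{thm:intro-zoom}. Section~\ref{sec:pmo} proves Theorem~\ref{thm:main}(c) and Theorem~\ref{thm:exponent}. Section~\ref{sec:rest} covers the other parts of Theorem~\ref{thm:main} and gives examples.

\section{Adaptive exploration: zooming without logarithms}\label{sec:zoom}

The algorithm runs in phases $i=1,2,\ldots$ of length $T=2^i$. Each phase has a nonempty \emph{domain} $Z\subseteq X$, fixed in advance. The domain is $X$ for Theorem~\ref{thm:intro-zoom}, and other domains are needed in Section~\ref{sec:pmo}. Gaps are always measured from $\mu^*=\sup_X\mu$. Phase $1$ plays arbitrarily. We now describe a phase $i\ge2$.

\xhdr{Cells.}
Put $s_j=\frac18(\frac34)^j$ and $m_j=\lceil80/s_j^2\rceil$. The \emph{levels} are $j=0,\ldots,J$, where $J$ is least with $s_J\le T^{-1/2}$. For each level choose a maximal subset of $Z$ with pairwise distances greater than $s_j$, and let $p_j$ map each $x\in Z$ to a point of this subset within distance $s_j$. Define $c_j=p_j\circ c_{j+9}$ if $j+9\le J$, and $c_j=p_j$ otherwise. Since $(\frac34)^9<\frac1{10}$,
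\begin{equation}\label{eq:radius}
L(x,c_j(x))\le\tfrac{10}9s_j.
\end{equation}
The \emph{level-$j$ cell} of $x$ is $V_j(x)=\{y\in Z:c_j(y)=c_j(x)\}$, and its \emph{center} is $c_j(x)$. By construction $V_{j+9}(x)\subseteq V_j(x)$.

\xhdr{Indices.}
A level-$j$ cell $V$ is \emph{registered} once $m_j$ plays of the current phase have fallen in $V$. If it is the $h$-th cell of its level to be registered, its \emph{rank} is $h$ and its \emph{quota} is
\[
q(V)=m_j\Big\lceil\ln\frac{eT}{hm_j}\Big\rceil .
\]
Note that $hm_j\le T$. The \emph{sample} of $V$ consists of the payoffs of all plays in $V$ \emph{after} its registration. The index $I(V)$ is $+\infty$ until the sample has size $q(V)$. From then on it is the current sample average plus $\frac52s_j$. The index of a strategy $x\in Z$ is $I(x)=\min_jI(V_j(x))$. At any time this function takes finitely many values, so it has a maximum.

\begin{algorithm}\label{alg:zoom}
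Let $\theta$ be the average payoff of the previous phase. Repeat the following until the phase ends.
\begin{itemize}
\item[1.] If $\max_{x\in Z}I(x)\ge\theta$, play a strategy of maximal index. Break ties by a fixed well-ordering.
\item[2.] Otherwise, stop updating the cells. Spend the rest of the phase replaying the previous phase's sequence of strategies, at most twice over.
\end{itemize}
\end{algorithm}

The main result of this section is the following sharper form of Theorem~\ref{thm:intro-zoom}.

\begin{theorem}\label{thm:zoom}
Run Algorithm~\ref{alg:zoom} with the same domain $Z$ in all phases. If $\sup_Z\mu=\mu^*$, then $R(t)\le O(Q_Z(t))$ for all $t$.
\end{theorem}

The theorem follows from a recurrence for the expected regret $D_i$ of phase $i$, where $D_0=0$.

\begin{lemma}\label{lm:phase}
Let phase $i$ have domain $Z$. Then $D_i\le c\,Q_Z(2^i)+162\,D_{i-1}$ for an absolute constant $c$. If $\sup_Z\mu=\mu^*$, the factor $162$ can be replaced by $\frac12$.
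\end{lemma}

Fix a phase $i\ge2$. For a registered level-$j$ cell $V$, let $\xi_n(V)$ be the average of (payoff minus expected payoff) over the first $n$ plays in its sample, if there are that many. By Hoeffding's lemma, $\exp(\pm s_jn\xi_n-ns_j^2/8)$ is a supermartingale, where $n$ is the current sample size. Condition on the history up to the registration of $V$. The maximal inequality gives, for either sign and every $q\ge1$,
\begin{equation}\label{eq:tail}
\Pr\big[\exists\, n\ge q:\ \pm\xi_n(V)\ge s_j/4\big]\le e^{-qs_j^2/8}.
\end{equation}

\begin{claim}\label{cl:count}
Let $H_j$ be the number of level-$j$ cells registered in the phase. Then $\sum_jm_jH_j\le18T$.
\end{claim}
\begin{proof}
Consider only the rounds played by step 1. For such a round $t$, let $n_j(t)$ be the final number of plays in $V_j(x_t)$. Then
\[
m_jH_j=\sum_t\frac{m_j}{n_j(t)}\,\mathbf 1\{n_j(t)\ge m_j\}.
\]
Fix $t$ and a residue class of levels modulo $9$. Let $l$ be the largest level in the class with $n_l(t)\ge m_l$, if there is one. The cells of the class are nested, so $n_j(t)\ge m_l$ for each $j\le l$ in the class. As $m_{j+9}\ge2m_j$, the pair (round, class) contributes at most $2$.
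\end{proof}

Say that the phase \emph{fails} if $\max_xI(x)<\mu^*$ at some time when the algorithm computes this maximum.

\begin{claim}\label{cl:fail}
If $\sup_Z\mu=\mu^*$, then conditionally on all earlier phases, the phase fails with probability at most $10^{-3}$.
\end{claim}
\begin{proof}
Fix $x^*\in Z$ with $\Delta(x^*)\le s_J/36$, and let $V=V_j(x^*)$. By~\eqref{eq:radius}, $\mu\ge\mu(x^*)-\frac{20}9s_j$ on $V$. Suppose $\xi_n(V)>-s_j/4$ for all $n\ge q(V)$. Then at all times
\[
I(V)\ge\mu(x^*)+\big(\tfrac52-\tfrac{20}9-\tfrac14\big)s_j=\mu(x^*)+\tfrac1{36}s_j\ge\mu^*.
\]
Given that $V$ is registered with rank $h$, by~\eqref{eq:tail} the supposition is false with probability at most
\[
\Big(\frac{hm_j}{eT}\Big)^{10}\le e^{-10}\,\frac{hm_j}T .
\]
Now use $h\le H_j$, take expectations, and sum over $j$. By Claim~\ref{cl:count}, the phase fails with probability at most $18e^{-10}<10^{-3}$.
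\end{proof}

Fix $r>0$ with $K:=K_Z(r)<\infty$. Put $\rho=\sqrt{K/T}$ and $\eps=\max\{r,\rho\}$. Call a level-$j$ cell \emph{critical} if $s_j\ge\eps$ and its center $v$ satisfies $4s_j<\Delta(v)\le8s_j$. These centers lie in $X_{8s_j}\cap Z$ and are more than $s_j$ apart. Hence each level has at most $K$ critical cells. By~\eqref{eq:radius}, each strategy $x$ in a critical level-$j$ cell satisfies
\begin{equation}\label{eq:critical}
\tfrac{26}9s_j<\Delta(x)\le10s_j.
\end{equation}

\begin{claim}\label{cl:cover}
Every $x\in Z$ with $\Delta(x)>10\eps$ lies in a critical cell.
\end{claim}
\begin{proof}
We have $s_J\le\eps<\frac1{10}<s_0$. So there is a last level $l$ with $s_l\ge\eps$, and $s_l\le\frac43\eps$. By~\eqref{eq:radius}, $\Delta(c_l(x))>4s_l$. Let $j\le l$ be the first level with $\Delta(c_j(x))>4s_j$. If $j=0$, then $\Delta(c_0(x))\le1=8s_0$. Otherwise
\[
\Delta(c_j(x))\le4s_{j-1}+\tfrac{10}9(s_{j-1}+s_j)=\tfrac{214}{27}s_j\le8s_j.\qedhere
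\]
\end{proof}

Call a round of step 1 \emph{exploratory} if, for some $j$, the played strategy lies in a critical level-$j$ cell $V$ with current index $I(V)\ge\mu^*-s_j/8$.

\begin{claim}\label{cl:explore}
The expected regret of the exploratory rounds is $O(\sqrt{KT})$.
\end{claim}
\begin{proof}
Let $V$ be a critical level-$j$ cell. If its sample has size $n\ge q(V)$ and $\xi_n(V)\le s_j/4$, then by~\eqref{eq:critical}
\[
I(V)<\mu^*-\big(\tfrac{26}9-\tfrac52-\tfrac14\big)s_j<\mu^*-s_j/8.
\]
So the exploratory rounds due to $V$ consist of at most $m_j$ rounds up to registration, at most $q(V)$ rounds that fill the quota, and at most one round for each $n$ with $\xi_n(V)>s_j/4$. By~\eqref{eq:tail}, the expected number of the last kind is at most $\sum_{n\ge1}e^{-ns_j^2/8}\le8/s_j^2\le m_j$.

The registered critical cells of level $j$ have distinct ranks, and the quota is nonincreasing in the rank. Since $T/m_j\le K(s_j/\rho)^2$ and $s_j\ge\rho$, their quotas sum to at most
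\[
m_j\sum_{h=1}^K\Big(2+\ln\frac Kh+2\ln\frac{s_j}\rho\Big)\le Km_j\Big(3+2\ln\frac{s_j}\rho\Big).
\]
Each round due to level $j$ costs at most $10s_j$. The total is therefore
\[
\sum_{j:\,s_j\ge\rho}O\Big(\frac K{s_j}\Big(1+\ln\frac{s_j}\rho\Big)\Big)=O(K/\rho)=O(\sqrt{KT}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:phase}]
The case $i=1$ is trivial. For $i\ge2$, let $b$ be the average gap of the strategies played in phase $i-1$, and let $\zeta=|\theta-(\mu^*-b)|$. Then $T\,\E[b]=2D_{i-1}$. Also $\E[\zeta]\le T^{-1/2}$, since $\theta-(\mu^*-b)$ is an average of $T/2$ martingale differences of variance at most $\frac14$. Let $F$ be the indicator of failure.

The exploratory rounds and the rounds with gap at most $10\eps$ together have expected regret $O(rT+\sqrt{KT})$. Consider any other round of step 1. By Claim~\ref{cl:cover}, $x_t$ lies in a critical cell of some level $j$, and $I(x_t)<\mu^*-s_j/8$. Since $x_t$ has maximal index, $F=1$. Since $I(x_t)\ge\theta$,
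\[
\Delta(x_t)\le10s_j<80(\mu^*-\theta)\le80(b+\zeta).
\]
The rounds of step 2 cost at most $bT$ in total. If step 2 is reached and $F=0$, then $\theta>\mu^*$, which implies $b\le\zeta$. Altogether,
\[
D_i\le O(rT+\sqrt{KT})+81T\,\E[bF]+81T\,\E[\zeta].
\]
The last term is $O(\sqrt T)$. The middle term is at most $162D_{i-1}$. If $\sup_Z\mu=\mu^*$, it is at most $0.162D_{i-1}$ by Claim~\ref{cl:fail}, because $b$ is determined before the phase begins. Now take the infimum over $r$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:zoom} and~\ref{thm:intro-zoom}]
Summing the recurrence gives $\sum_{i\le n}D_i\le2c\sum_{i\le n}Q_Z(2^i)=O(Q_Z(2^n))$. If round $t$ is in phase $n$, then $2^n\le2t$. This proves Theorem~\ref{thm:zoom}.

For Theorem~\ref{thm:intro-zoom} take $Z=X$ and $r=(C/t)^{1/(d+2)}$. We must show $R(t)=O(rt)$, which is trivial if no gap exceeds $r$. Otherwise $X_s\neq\emptyset$ for some $s\in[r,1]$, so $Cr^{-d}\ge1$. Since $X_s\subseteq X_1$ for $s>1$, we get $K_X(r)\le Cr^{-d}=tr^2$. Hence $Q_X(t)\le2rt$.
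\end{proof}

\begin{remark}
For $t\ge C\ge2$, Theorem~\ref{thm:intro-zoom} is optimal up to an absolute constant. With $r$ as above, take $K=\lfloor tr^2\rfloor$ points at mutual distance $1$. The lower bound of~\cite{EXP3} gives regret $\Omega(\sqrt{Kt})=\Omega(rt)$ on instances whose gaps are at most $\frac14\sqrt{K/t}$. These instances have $C$-zooming dimension at most $d$.
\end{remark}

\section{Attaining the exact per-metric rate}\label{sec:pmo}

We first reduce Theorem~\ref{thm:main}(c) to compact spaces. An algorithm for $X$ is also an algorithm for $\bar X$, with the same regret, so lower bounds for $\bar X$ apply to $X$. The converse is a simulation argument; a similar reduction appears in~\cite{KS10}.

\begin{lemma}\label{lm:completion}
If $\bar X$ is compact and $f$-tractable, and $f(t)\to\infty$, then $X$ is $f$-tractable.
\end{lemma}
\begin{proof}
When the algorithm for $\bar X$ requests $z_t$, play a point $x_t$ within distance $2^{-t}/4$ of $z_t$, taken from a fixed countable dense subset of $X$. If the payoff is $y$, return a random bit with mean $\frac14+\frac y2$. Extend $\mu$ continuously to $\bar X$, and let $R'$ and $\Delta'$ refer to the Bernoulli instance $\mu'=\frac14+\frac12\mu$. Each value of the $t$-th bit is at most $1+2^{-t}$ times as likely as under $\mu'$. So the simulated history has density at most $e$ with respect to the history under $\mu'$. As $\Delta(x_t)\le2\Delta'(z_t)+2^{-t}$, we obtain $R(t)\le2eR'(t)+1$.
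\end{proof}

The condition in Theorem~\ref{thm:main}(c) forces $f(t)\to\infty$. We may thus assume for the rest of the section that $X$ is compact.

\subsection{Lower bound on regret}

We use a folklore lemma of Cantor--Bendixson type.

\begin{lemma}\label{lm:kernel}
Let $\mathcal G$ be a family of subsets of $X$, and call a set \emph{small} if countably many members of $\mathcal G$ cover it. If $X$ is not small, it has a nonempty closed subset $Y$ in which no nonempty relatively open set is small.
\end{lemma}
\begin{proof}
Let $W$ be the union of all small open sets. It is small because $X$ has a countable base. Put $Y=X\setminus W$. If $O$ is open and $O\cap Y$ is small, then $O$ is small, so $O\cap Y=\emptyset$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $X$ be compact and uncountable, and let $a\in(0,\infty]$. Suppose $X$ is not a countable union of sets $Z$ with $\limsup M_Z(t)/f(t)<a$. Then every algorithm has an instance on which $\limsup R(t)/f(t)\ge a/32$.
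\end{theorem}

Taking $a=\infty$ gives the ``only if'' part of Theorem~\ref{thm:main}(c).

\begin{proof}
Let $\mathcal G$ consist of all singletons and all sets with $\limsup M_Z/f<a$. Then $X$ is not small. Indeed, a countable cover of the uncountable set $X$ must use a nonempty set of the second kind. By monotonicity all singletons are then of the second kind too, contrary to the hypothesis. Let $Y$ be given by Lemma~\ref{lm:kernel}. Every nonempty relatively open $U\subseteq Y$ is infinite and has $\limsup M_U/f\ge a$.

Let $\mathcal L$ be the set of $1$-Lipschitz functions $\mu:X\to[0,1]$ with $\max_Y\mu=\max_X\mu\in(\frac13,\frac23)$. In the uniform norm it is a nonempty open subset of a complete metric space, so the Baire category theorem applies to it. Fix an algorithm, and write $R_\mu$ for its regret with Bernoulli payoffs of mean $\mu$. For fixed $t$, $R_\mu(t)$ is continuous in $\mu$, since runs on $\mu$ and $\mu'$ can be coupled to agree with probability at least $1-t\|\mu-\mu'\|_\infty$. Hence for $0<a'<a$ and $n\in\mathbb N$ the set
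\[
G(a',n)=\{\mu\in\mathcal L:\ R_\mu(t)>a'f(t)/32\text{ for some }t\ge n\}
\]
is open. It suffices to show that it is dense, since any point of the intersection over all $n$ and all rational $a'<a$ is then the required instance.

Take $\mu\in\mathcal L$, a maximizer $y\in Y$, and any $\eta>0$ with $\mu^*-\eta>\frac13$. Let $U=Y\cap B(y,\eta/2)$. There are arbitrarily large $t$ with $M_U(t)>a'f(t)$. For such a $t\ge n$, put $\rho=M_U(t)/(2t)$. Since $M_U(t)$ is $o(t)$ and $\omega(\sqrt t)$, we may assume $\rho\le\eta$ and $t\rho^2\ge4$. The inequality $M_U(t)\le\rho t+\sqrt{tN(U,\rho)}$ gives $N(U,\rho)\ge t\rho^2$. Let $S\subseteq U$ be a maximal set with pairwise distances greater than $\rho/2$. Then $|S|\ge N(U,\rho)\ge t\rho^2$.

Put $r=\rho/8$. For $v\in S$ define the $1$-Lipschitz functions
\[
\mu_0=\min\{\mu,\ \mu^*-\eta\},\qquad g_v=\mu^*-\eta+r-L(\cdot,v),\qquad\mu_v=\max\{\mu_0,g_v\}.
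\]
Since $L(v,y)<\eta/2$ and $r\le\eta/2$, we have $g_v\le\mu^*-L(\cdot,y)\le\mu$. It follows that $\mu-\eta\le\mu_v\le\mu$, and that $\mu_v=\mu_0$ outside $B(v,r)$. Inside this ball, $\mu_0=\mu^*-\eta$ and $\mu_0\le\mu_v\le\mu_0+r$. The function $\mu_v$ is maximal at $v\in Y$, so $\mu_v\in\mathcal L$. Under $\mu_v$, every strategy outside $B(v,r)$ has gap at least $r$.

The balls $B(v,r)$ are disjoint. So for some $v\in S$, the number $n_v$ of plays in $B(v,r)$ by time $t$ satisfies $\E_{\mu_0}[n_v]\le t/|S|$. Apply~\eqref{eq:KL} with $\delta=r$ and $\sigma=\frac29$. The divergence is at most $\frac92r^2t/|S|\le\frac9{128}$, so the total variation distance is at most $\frac3{16}$. Hence $\E_{\mu_v}[n_v]\le\frac t4+\frac{3t}{16}<\frac t2$, and
\[
R_{\mu_v}(t)\ge rt/2=M_U(t)/32>a'f(t)/32.
\]
Thus $G(a',n)$ contains a point within distance $\eta$ of $\mu$.
\end{proof}

\subsection{The algorithm for a given rate}

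\begin{theorem}\label{thm:upper}
Let $Z_1,Z_2,\ldots$ be closed sets that cover a compact space $X$. There is an algorithm such that on every instance
\[
R(t)\le O\big(\min\{M_{Z^*}(t),\,Q_X(t)\}\big)+O_\I(1),
\]
where $Z^*$ is the first set in the sequence that contains an optimal strategy.
\end{theorem}

Since taking closures preserves mesh bounds, this gives the ``if'' part of Theorem~\ref{thm:main}(c). The term $Q_X(t)$ gives the zooming guarantee at the same time. To find $Z^*$, a very small amount of uniform exploration is enough.

\begin{lemma}\label{lm:locate}
For each $n\ge2$ there is a procedure that uses at most $n^2$ rounds and outputs a nonempty set $A_n\subseteq X$. With probability $1-O(4^{-n})$,
\begin{equation}\label{eq:locate}
\{x:\Delta(x)=0\}\subseteq A_n\subseteq\{x:\Delta(x)\le\eta_n\},
\end{equation}
where the sequence $\eta_n\to0$ depends only on $X$.
\end{lemma}
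\begin{proof}
For each integer $k\ge1$ fix a finite set $S_k$ that has a point within distance $1/k$ of every strategy, with $|S_1|=1$. Take the largest $k$ with $k^2|S_k|\le n$; it tends to infinity with $n$. Play each point of $S_k$ exactly $nk^2$ times. Let $\hat\mu(x)$ be the average payoff of a point of $S_k$ nearest to $x$. By Hoeffding's inequality, $\|\hat\mu-\mu\|_\infty\le2/k$ with probability at least $1-2ne^{-2n}$. Output $A_n=\{x:\hat\mu(x)\ge\max\hat\mu-4/k\}$, and set $\eta_n=8/k$.
\end{proof}

A closed set with no optimal strategy has gaps bounded away from zero. Therefore, for any fixed finite collection of closed sets and all large $n$, the event~\eqref{eq:locate} implies:
\begin{equation}\label{eq:test}
\text{a set in the collection meets $A_n$ if and only if it contains an optimal strategy.}
\end{equation}

\xhdr{The algorithm.}
Time is divided into \emph{epochs} $n=2,3,\ldots$. Epoch $n$ computes $A_n$ and then makes a fresh run of phases $1,\ldots,n-1$ of Algorithm~\ref{alg:zoom}. The domain of all these phases is the first $Z_l$ that meets $A_n$. Note that a round $t$ in epoch $n$ satisfies $2^n\le4t$.

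\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply~\eqref{eq:test} to the sets up to and including $Z^*$. For all $n\ge n_0(\I)$, the domain in epoch $n$ is $Z^*$ with probability $1-O(4^{-n})$. By Theorem~\ref{thm:zoom}, such an epoch has expected regret at most
\[
n^2+O(Q_{Z^*}(2^n))+O(4^{-n}2^n)=O(Q_{Z^*}(2^n)).
\]
Summing over epochs gives $R(t)\le O(Q_{Z^*}(t))+O_\I(1)$. Now apply~\eqref{eq:Q}.
\end{proof}

\begin{remark}
Theorems~\ref{thm:lower} and~\ref{thm:upper} also determine the leading constant up to an absolute factor. For compact uncountable $X$ and any $f$,
\[
\inf_{\text{algorithms}}\ \sup_\I\ \limsup_{t\to\infty}\frac{R(t)}{f(t)}
=\Theta\Big(\inf_{X=\bigcup_lZ_l}\ \sup_l\ \limsup_{t\to\infty}\frac{M_{Z_l}(t)}{f(t)}\Big).
\]
\end{remark}

\subsection{One algorithm for the optimal exponent}

We first express the max-min-covering dimension in terms of countable covers.

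\begin{lemma}\label{lm:packing}
For compact $X$, $\MaxMinCOV(X)$ is the infimum of all $d$ such that $X$ is a countable union of sets $Z$ with $\COV(Z)<d$.
\end{lemma}
\begin{proof}
If there is no such cover, Lemma~\ref{lm:kernel} gives a set $Y$ that witnesses $\MaxMinCOV(X)\ge d$. If there is one, we may take its sets to be closed. For any nonempty $Y$, the Baire category theorem shows that one of them contains a nonempty relatively open subset of the closure of $Y$, and hence one of $Y$. So $\MaxMinCOV(X)\le d$.
\end{proof}

This infimum is the modified upper box dimension, also known as the \emph{packing dimension}~\cite{Tricot,Falconer}, and the argument above is standard in fractal geometry.

Let $\gamma=1-1/(\MaxMinCOV(X)+2)$, with $\gamma=1$ if the dimension is infinite. By Lemma~\ref{lm:packing} and~\eqref{eq:power}, for each $k\ge1$ there is a cover of $X$ by closed sets $Z_{k,1},Z_{k,2},\ldots$ with
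\[
M_{Z_{k,l}}(t)=O_{k,l}\big(t^{\gamma(1+1/k)}\big).
\]
(If the exponent is at least $1$, use $X$ itself.) The difficulty is that the time needed to identify the right set of the $k$-th cover can grow arbitrarily fast with $k$. We therefore use all the covers in every epoch, and postpone the less reliable guesses to its last phases.

\xhdr{The algorithm.}
Epochs are as before, except for the choice of domains. After computing $A_n$, set $Y_0=X$. For $k\ge1$ set $Y_k=Y_{k-1}\cap Z_{k,l}$, with $l$ the least index for which this intersection meets $A_n$. Phase $i$ of epoch $n$ has domain $Y_{k(i)}$, where $k(i)=\lceil i/(n-i)\rceil$. Thus $k(i)\le k$ if and only if $i\le nk/(k+1)$.

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Define $Y_0^*,Y_1^*,\ldots$ by the same rule, with the set of optimal strategies in place of $A_n$. Fix $k$. The choices of $Y_1^*,\ldots,Y_k^*$ involve finitely many closed sets. So by~\eqref{eq:test}, for all large $n$ the event~\eqref{eq:locate} implies $Y_l=Y_l^*$ for all $l\le k$. Condition on such an outcome of the exploration. Constants below may depend on $\I$ and $k$.

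If $l=k(i)\le k$, then $i(1+1/l)\le n$, so the domain $Z$ of phase $i$ has $M_Z(2^i)=O(2^{\gamma n})$. If $k(i)>k$, then $Z\subseteq Y_k^*$, so $M_Z(2^i)=O(2^{\gamma n+n/k})$. By~\eqref{eq:Q}, in every phase the term $c\,Q_Z(2^i)$ of Lemma~\ref{lm:phase} is at most
\[
E=O\big(2^{n/k}\min\{2^{\gamma n},Q_X(2^n)\}\big).
\]
While $k(i)\le k$, the domain contains an optimal strategy, so $D_i\le E+\frac12D_{i-1}$ and hence $D_i\le2E$. Fewer than $n/k$ phases remain, and in each of them $D_i+E\le162(D_{i-1}+E)$. So every phase has $D_i\le3E\cdot162^{n/k}$.

The exploration and the failure of~\eqref{eq:locate} add $O(n^2)$ to the regret of the epoch. Summing over phases and epochs, and using $2\cdot162<2^9$, we get
\[
R(t)=O_{\I,k}\big(t^{10/k}\min\{t^\gamma,Q_X(t)\}\big)\qquad\text{for every }k.
\]
Finally, an instance of $C$-zooming dimension $d$ has $K_X(r)\le\max\{1,Cr^{-d}\}$ for $r\le1$, and therefore $Q_X(t)=O_C(t^{(d+1)/(d+2)})$.
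\end{proof}

\section{The remaining cases and examples}\label{sec:rest}

\subsection{Countable and non-compact spaces}

We complete the proof of Theorem~\ref{thm:main}. The upper bound in (a) is achieved by \textsc{ucb1}~\cite{UCB1}. The one in (b) is the result of~\cite{KS10} quoted in the introduction, and the one in (d) is trivial. The lower bounds follow the arguments of~\cite{LR,KS10}, run along a prescribed sequence of times.

\begin{lemma}\label{lm:log}
Suppose an algorithm has regret $O_\I(f(t))$ on every instance, and $f(t)=O(\log t)$ on an infinite set $\mathcal T$ of times. Let $x,y\in\bar X$ with $r=L(x,y)>0$. Then the Bernoulli instance $\mu=\frac12-\frac18L(\cdot,x)$ satisfies $\liminf_{t\in\mathcal T}R_\mu(t)/\ln t\ge1/(4r)$.
\end{lemma}
\begin{proof}
Let $B=B(y,r/3)$ and $\mu'=\mu+\frac34\max\{0,\,r/3-L(\cdot,y)\}$. This function is $1$-Lipschitz with values in $[\frac38,\frac34]$. Under $\mu$ the strategies in $B$ have gap at least $r/12$. Under $\mu'$ those outside $B$ have gap at least $r/8$. By Markov's inequality, for $t\in\mathcal T$,
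\[
P(n_B\ge t/2)+P'(n_B<t/2)=O_{\mu,\mu'}(t^{-1}\log t).
\]
Now~\eqref{eq:KL}, with $\delta=r/4$ and $\sigma=\frac3{16}$, gives $\frac13r^2\,\E_P[n_B]\ge\KL\ge(1-o(1))\ln t$. Multiply the resulting bound on $\E_P[n_B]$ by $r/12$.
\end{proof}

The lemma rules out $f=o(\log t)$ along any subsequence, which proves (a). In case (b), take $x$ to be a limit point of $\bar X$ and let $y\to x$. The instance $\mu$ does not depend on $y$, so $R_\mu(t)/\ln t\to\infty$ along $\mathcal T$. This contradicts the assumed regret bound and proves (b).

\begin{lemma}
If $\bar X$ is not compact and $\liminf f(t)/t=0$, then $X$ is not $f$-tractable.
\end{lemma}
\begin{proof}
As $X$ is not totally bounded, it contains disjoint balls $B(y_i,r)$, $i\in\mathbb N$, for some $r\le1$. Fix an algorithm, and use deterministic payoffs. Starting from $i_1=1$, we choose $i_1<i_2<\cdots$ and put
\[
\mu_k=\max_{l\le k}\ \max\{0,\ (1-2^{-l})r-L(\cdot,y_{i_l})\}.
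\]
Given $\mu_k$, choose $t_k\ge k$ with $f(t_k)\le4^{-k}t_k$. A run of $t_k$ rounds visits finitely many balls. So we can choose $i_{k+1}>i_k$ such that, with probability at least $\frac12$, the first $t_k$ rounds on $\mu_k$ avoid all balls of index at least $i_{k+1}$.

The instance $\mu=\sup_k\mu_k$ has $\mu^*=r$ and agrees with $\mu_k$ outside those balls. So the same event has probability at least $\frac12$ under $\mu$, and on it each round has gap at least $2^{-k}r$. Hence $R(t_k)\ge2^{-k-1}rt_k\ge2^{k-1}rf(t_k)$.
\end{proof}

This proves Theorem~\ref{thm:main}. Corollary~\ref{cor:critical} follows from it and~\eqref{eq:power}, since a countable space is a countable union of singletons.

\subsection{Examples}\label{sec:examples}

Our first example shows that the optimal rates are as varied as they can be.

\begin{corollary}
Suppose $f(1)=1$, $f(t)/\sqrt t$ is nondecreasing and unbounded, and $f(t)/t$ is nonincreasing and tends to $0$. Then there is a compact space that is $g$-tractable if and only if $f=O(g)$.
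\end{corollary}
\begin{proof}
For $k\ge0$, let $t_k$ be the least $t$ with $f(t)/t\le2^{-k}$. Let $n_k$ be the largest power of two not exceeding $f(t_k)^2/t_k$. Take a rooted tree in which each node of depth $k$ has $n_{k+1}/n_k$ children. Let $X$ be the set of infinite paths from the root, with distance $2^{-k}$ between paths whose last common node has depth $k$. This space is compact and uncountable, and $M_X(t)=\min_j\{2^{-j}t+\sqrt{tn_j}\}$.

Let $t_k\le t<t_{k+1}$. The term $j=k$ is at most $3f(t)$. The terms with $j\le k$ are at least $f(t)$, and those with $j>k$ are at least $f(t)/\sqrt2$. So $M_X=\Theta(f)$. The $n_k$ subtrees at depth $k$ are isometric, so each has mesh bound at least $M_X/\sqrt{n_k}$. By the Baire category theorem, every countable closed cover of $X$ has a member that contains a subtree. Now apply Theorem~\ref{thm:main}(c).
\end{proof}

For $d>0$, the rates $\Theta(t^{(d+1)/(d+2)})$ and $\Theta(t^{(d+1)/(d+2)}\log t)$ give two spaces of max-min-covering dimension $d$. Only the first is tractable at the critical exponent. So no criterion in terms of this dimension alone could decide the critical case.

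The second example is the cube. A fixed instance always beats the optimal rate, although no fixed rate does. A similar effect is known in nonparametric estimation~\cite{BLZ}. The volume comparison in the proof is of the kind used in~\cite{PP26}.

\begin{corollary}
Let $X=[0,1]^d$ with the $\ell_\infty$ metric, and let $\gamma=\frac{d+1}{d+2}$. Then $X$ is $f$-tractable if and only if $\liminf f(t)/t^\gamma>0$. Nevertheless, Algorithm~\ref{alg:zoom} with domain $X$ has $R(t)=o(t^\gamma)$ on every instance.
\end{corollary}
\begin{proof}
Every countable closed cover has a member that contains a cube, and a cube has mesh bound $\Theta(t^\gamma)$. This gives the first statement.

For the second, let $s\le1$ and take a maximal subset of $X_s$ with pairwise distances greater than $s/16$. The balls of radius $s/32$ around its points are disjoint and lie in $\{0<\Delta<2s\}$. Hence
\[
N(X_s,s/8)\le(32/s)^d\,\mathrm{vol}\{0<\Delta<2s\}=o(s^{-d})\qquad\text{as }s\to0.
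\]
So $K_X(r)=o(r^{-d})$. Taking $r=\delta t^{-1/(d+2)}$ gives $Q_X(t)\le(\delta+o(1))t^\gamma$ for every $\delta>0$. Apply Theorem~\ref{thm:zoom}.
\end{proof}

Finally, no algorithm can achieve all achievable rates on $X=\{0\}\cup\{1/n:n\ge1\}$. Every rate in $\omega(\log t)$ is achievable there. A regret function that is $O(f)$ for every $f\in\omega(\log t)$ is $O(\log t)$, and Theorem~\ref{thm:main}(b) excludes this bound on some instance. Thus the dependence of the algorithm on $f$ in Theorem~\ref{thm:main} cannot be removed in general.

\begin{small}
\begin{thebibliography}{99}
\bibitem{Agrawal} R.~Agrawal. The continuum-armed bandit problem. \emph{SIAM J. Control Optim.}, 33(6), 1995.
\bibitem{MOSS} J.-Y. Audibert and S.~Bubeck. Minimax policies for adversarial and stochastic bandits. In \emph{COLT}, 2009.
\bibitem{UCB1} P.~Auer, N.~Cesa-Bianchi, and P.~Fischer. Finite-time analysis of the multiarmed bandit problem. \emph{Machine Learning}, 47, 2002.
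\bibitem{EXP3} P.~Auer, N.~Cesa-Bianchi, Y.~Freund, and R.~Schapire. The nonstochastic multiarmed bandit problem. \emph{SIAM J. Comput.}, 32(1), 2002.
\bibitem{AOS} P.~Auer, R.~Ortner, and C.~Szepesv\'ari. Improved rates for the stochastic continuum-armed bandit problem. In \emph{COLT}, 2007.
\bibitem{BI} G.~Benedek and A.~Itai. Nonuniform learnability. \emph{J. Comput. Syst. Sci.}, 48(2), 1994.
\bibitem{BLZ} L.~Brown, M.~Low, and L.~Zhao. Superefficiency in nonparametric function estimation. \emph{Ann. Statist.}, 25(6), 1997.
\bibitem{HOO} S.~Bubeck, R.~Munos, G.~Stoltz, and C.~Szepesv\'ari. $\mathcal X$-armed bandits. \emph{JMLR}, 12, 2011.
\bibitem{BSY} S.~Bubeck, G.~Stoltz, and J.~Y. Yu. Lipschitz bandits without the Lipschitz constant. In \emph{ALT}, 2011.
\bibitem{Falconer} K.~Falconer. \emph{Fractal Geometry: Mathematical Foundations and Applications}. Wiley, 2nd edition, 2003.
\bibitem{Feng26} Y.~Feng. Dimension-adaptive batched Lipschitz narrowing without knowing the zooming dimension. arXiv:2609.05214, 2026.
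\bibitem{Hadiji} H.~Hadiji. Polynomial cost of adaptation for $\mathcal X$-armed bandits. In \emph{NeurIPS}, 2019.
\bibitem{Kleinberg04} R.~Kleinberg. Nearly tight bounds for the continuum-armed bandit problem. In \emph{NIPS}, 2004.
\bibitem{KS10} R.~Kleinberg and A.~Slivkins. Sharp dichotomies for regret minimization in metric spaces. In \emph{SODA}, 2010. arXiv:0911.1174.
\bibitem{KSU08} R.~Kleinberg, A.~Slivkins, and E.~Upfal. Multi-armed bandits in metric spaces. In \emph{STOC}, 2008. arXiv:0809.4882.
\bibitem{KSU19} R.~Kleinberg, A.~Slivkins, and E.~Upfal. Bandits and experts in metric spaces. \emph{J. ACM}, 66(4), 2019. arXiv:1312.1277.
\bibitem{LR} T.~L. Lai and H.~Robbins. Asymptotically efficient adaptive allocation rules. \emph{Adv. Appl. Math.}, 6(1), 1985.
\bibitem{Lattimore18} T.~Lattimore. Refining the confidence level for optimistic bandit strategies. \emph{JMLR}, 19, 2018.
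\bibitem{LS} T.~Lattimore and C.~Szepesv\'ari. \emph{Bandit Algorithms}. Cambridge University Press, 2020.
\bibitem{PP26} M.~Potfer and V.~Perchet. Instance-dependent stochastic Lipschitz bandit. arXiv:2605.29748, 2026.
\bibitem{Tricot} C.~Tricot. Two definitions of fractional dimension. \emph{Math. Proc. Cambridge Philos. Soc.}, 91, 1982.
\end{thebibliography}
\end{small}

\end{document}
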